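\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dz}{\partial}
\newcommand{\dzb}{\bar\partial}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title[Laplace eigenvalues in a K\"ahler class]{Upper bounds of Weyl order for Laplace eigenvalues in a K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a projective manifold of complex dimension $n$, the $k$-th Laplace eigenvalue of a K\"ahler metric is at most $Ck^{1/n}$, where $C$ depends only on the manifold and the K\"ahler class. By Weyl's law the exponent is optimal. Earlier, such manifolds were known to satisfy a bound for $k=1$ (J.-P.~Bourguignon, P.~Li and S.-T.~Yau, 1994) and a bound linear in $k$ (G.~Kokarev, 2020). We obtain the same result for all complex tori, algebraic or not. For tori and for rational classes, our bound is asymptotically within a factor of four of Weyl's law. We also prove that the Fubini--Study metric maximizes the sum of the first $n$ nonzero eigenvalues in its K\"ahler class. The proofs rest on a lower bound for the eigenvalue counting function in terms of a linear system. It is analogous to the inequality of N.~Ejiri by which the isoperimetric problem for higher eigenvalues was solved on the two-sphere.
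\end{abstract}
\maketitle

\section{Introduction and main results}

Let $X$ be a compact connected complex manifold of complex dimension $n$, and let $\omega$ be a K\"ahler form on $X$. We write $dv=\omega^n/n!$ for the Riemannian volume form, $\Delta$ for the nonnegative Laplace--Beltrami operator, and
$$
0=\lambda_0(\omega)<\lambda_1(\omega)\leqslant\lambda_2(\omega)\leqslant\dots
$$
for its eigenvalues, listed with multiplicities. The volume $V=\alpha^n/n!$ depends only on the K\"ahler class $\alpha=[\omega]$. No further normalization is therefore needed, and we set
$$
\Lambda_k(X,\alpha)=\sup_{\omega\in\alpha}\lambda_k(\omega),
$$
the supremum being over all K\"ahler forms in $\alpha$. For $n=1$ a K\"ahler class consists of all conformal metrics of a given area, and finding $\Lambda_k$ is the classical isoperimetric problem for eigenvalues in a conformal class.

For each fixed $\omega$, Weyl's law states that
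\begin{equation}\label{weyl}
\lim_{k\to\infty}\lambda_k(\omega)\,(V/k)^{1/n}=4\pi\,(n!)^{1/n}.
\end{equation}
Thus $\Lambda_k(X,\alpha)$ grows at least like $k^{1/n}$. Whether this is its true order of growth is the K\"ahler counterpart of the question of Yau that Korevaar \cite{Korevaar} answered for surfaces and for conformal classes; see \cite{Kokarev,Yuan}. The purpose of this paper is to answer it for projective manifolds and for complex tori.

\begin{Theorem}\label{main}
Let $X$ be a projective manifold or a complex torus of complex dimension $n$, and let $\alpha$ be any K\"ahler class on $X$. There is a constant $C=C(X,\alpha)$ such that
\begin{equation}\label{main:growth}
\Lambda_k(X,\alpha)\leqslant C\,k^{1/n},\qquad k\geqslant1.
\end{equation}
If $X$ is a torus, or if $\alpha$ is a real linear combination of first Chern classes of holomorphic line bundles, then moreover
\begin{equation}\label{main:asymp}
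\limsup_{k\to\infty}\Lambda_k(X,\alpha)\,(V/k)^{1/n}\leqslant4\pi\,(n+1)^{1+1/n}.
\end{equation}
\end{Theorem}

Since $(n+1)^{n+1}\leqslant4^n\,n!$, the constant in \eqref{main:asymp} is at most four times the constant in \eqref{weyl}. Their ratio tends to $e$ as $n\to\infty$.

In the projective case the bounds are explicit. To state them we need the following quantity.

\begin{Definition}
The \emph{slope} of a holomorphic line bundle $L$ with respect to $\alpha$ is
$$
\mu(L)=n\,\frac{c_1(L)\cdot\alpha^{n-1}}{\alpha^n}.
$$
\end{Definition}

Sections of $L$ are called algebraically independent if no nonzero homogeneous polynomial in them vanishes identically. For instance, if $\phi\colon X\to\CP^m$ is holomorphic and its image has dimension $p$, then $\phi^*\mathcal O(1)$ has $p+1$ algebraically independent sections.

\begin{Theorem}\label{explicit}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$, and let $k\geqslant1$.

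\noindent{\rm(i)} If $L$ has $p+1\geqslant2$ algebraically independent holomorphic sections, then
$$
\lambda_k(\omega)\leqslant8\pi p\,\mu(L)\,(2k)^{1/p}.
$$

\noindent{\rm(ii)} If $[\omega]=c_1(L)$ and $\bar S$ is the mean value of the scalar curvature, then
$$
\lambda_k(\omega)\leqslant8\pi n(n+1)\left\lceil2\Big(\frac{k}{n!\,V}\Big)^{1/n}\right\rceil-2\bar S.
$$
\end{Theorem}

By part (i), every $n$-dimensional complex submanifold of $\CP^m$, with any K\"ahler metric in the hyperplane class, satisfies $\lambda_k\leqslant8\pi n^2(2k)^{1/n}$, whatever its degree and codimension. The exponent $1/p$ in part (i) cannot be lowered, as one sees from products of $\CP^p$ with a very small K\"ahler manifold. Part (ii) involves the curvature only through its mean value, which is determined by the K\"ahler class.

The method also gives a sharp inequality.

\begin{Theorem}\label{FS}
For every K\"ahler form $\omega$ on $\CP^n$ in the class $c_1(\mathcal O(1))$,
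$$
\lambda_1(\omega)+\dots+\lambda_n(\omega)\leqslant4\pi n(n+1).
$$
Equality holds if and only if $\omega$ is the pullback of the Fubini--Study form by a projective transformation.
\end{Theorem}

\begin{Remark}
We do not prove \eqref{main:growth} for K\"ahler manifolds that are neither projective nor tori; see Conjecture~\ref{conj}. Nor do we claim that the constants in Theorems~\ref{main} and~\ref{explicit} are optimal. On the two-sphere, \eqref{main:asymp} gives $16\pi$, whereas the true value is $8\pi$ \cite{KNPP}.
\end{Remark}

\subsection*{Organization of the paper}
Section~\ref{sec:overview} reviews earlier work and explains where the ideas of the proof come from. In Section~\ref{sec:maps} we attach to a linear system a map into a sphere, whose energy is controlled by the K\"ahler class. In Section~\ref{sec:count} we move this map by the group $SL(N,\mathbb C)$ and obtain the main tool, a lower bound for the counting function. Theorems~\ref{explicit} and~\ref{FS} and the projective case of Theorem~\ref{main} are proved in Section~\ref{sec:proofs}. Complex tori are treated in Section~\ref{sec:tori}.

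\section{Upper bounds for eigenvalues on surfaces and on K\"ahler manifolds}\label{sec:overview}

Hersch \cite{Hersch} proved that $\lambda_1\leqslant8\pi$ on a two-sphere of unit area. For an orientable surface of genus $\gamma$ and unit area, Yang and Yau \cite{YY} obtained $\lambda_1\leqslant8\pi(\gamma+1)$. Korevaar \cite{Korevaar} showed that $\lambda_k\leqslant C(\gamma+1)k$, and Hassannezhad \cite{Hass} improved this to $\lambda_k\leqslant C(k+\gamma)$. Theorem~\ref{explicit}(ii) extends her inequality to higher dimensions.

In real dimension at least three, the volume alone does not control $\lambda_1$ \cite{CD}, and one has to restrict the class of metrics. Korevaar's theorem gives bounds of Weyl order in a conformal class. It does not apply to a K\"ahler class, because for $n\geqslant2$ two distinct metrics in such a class are never conformal.

Bourguignon, Li and Yau \cite{BLY} proved that if $\phi\colon X\to\CP^m$ is holomorphic and its image lies in no hyperplane, then
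\begin{equation}\label{BLY}
\lambda_1(\omega)\leqslant4\pi\,\frac{m+1}{m}\,\mu\big(\phi^*\mathcal O(1)\big).
\end{equation}
In particular, the Fubini--Study metric maximizes $\lambda_1$ in its class. Theorem~\ref{FS} strengthens this statement. Extensions of \eqref{BLY} to other targets can be found in \cite{AGL,BG}, and extremal metrics in a K\"ahler class are studied in \cite{AJK}.

For higher eigenvalues, the closest earlier result is due to Kokarev \cite{Kokarev}: for every nonconstant holomorphic map $\phi\colon X\to\CP^m$,
$$
\lambda_k(\omega)\leqslant C(n,m)\,\mu\big(\phi^*\mathcal O(1)\big)\,k.
$$
Theorem~\ref{explicit}(i) replaces $k$ by $k^{1/p}$, where $p=\dim\phi(X)$, and removes the dependence of the constant on $m$. Recently Yuan \cite{Yuan} proved that $\Lambda_k(X,\alpha)$ is finite for each $k$ on every compact K\"ahler manifold, and singled out the optimal growth in $k$ as a separate question. To our knowledge, \eqref{main:growth} has not been established before for $n\geqslant2$. We expect that no assumption on $X$ or $\alpha$ is needed.

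\begin{Conjecture}\label{conj}
Inequalities \eqref{main:growth} and \eqref{main:asymp} hold for every K\"ahler class on every compact connected K\"ahler manifold.
\end{Conjecture}

A related argument is the proof by Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP} that $\lambda_k\leqslant8\pi k$ on a sphere of unit area. Its key step is a bound for the counting function
$$
\mathcal N(\lambda)=\#\{j\geqslant0:\lambda_j<\lambda\}
$$
by an invariant of an associated holomorphic curve. If a metric of area $4\pi d$, $d>1$, is induced by a harmonic map from the two-sphere to a unit sphere, then Ejiri's inequality \cite{Ejiri} gives
\begin{equation}\label{ejiri}
\mathcal N(2)\geqslant d+1.
\end{equation}
It is proved by moving the directrix curve of the map with the group $SO(2m+1,\mathbb C)$. In \cite{KNPP} it is applied to a maximal metric.

The right-hand side of \eqref{ejiri} equals $h^0(\CP^1,\mathcal O(d))$. Read in this way, the inequality suggests a statement in every dimension: at a level determined by the slope of $L$, the counting function should be bounded below by the number of sections of $L$. Theorem~\ref{count} is such a statement. It loses a factor of two against \eqref{ejiri}, but it holds for every K\"ahler metric, so no existence theory for maximal metrics is required. A complex group again acts on the holomorphic data. We use it to reach a balanced position, whereas Ejiri uses it to degenerate the curve.

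The two ingredients of Theorem~\ref{count} are known. Balanced position goes back to \cite{BLY}; see also \cite{Don}. The averaging argument in Lemma~\ref{average} is that of Kr\"oger \cite{Kroger}, in the spirit of \cite{EHIS}. They are linked by the fact that the kernel $\tr(P(x)P(y))$ below is nonnegative and has constant row sums. Up to normalization it is the kernel of the Berezin transform, whose spectrum is studied in \cite{IKPS}.

\section{Linear systems, maps into spheres and their energy}\label{sec:maps}

For a real function $f$ on a K\"ahler manifold one has
\begin{equation}\label{gradient}
|\nabla f|^2\,dv=2\,i\dz f\wedge\dzb f\wedge\frac{\omega^{n-1}}{(n-1)!}.
\end{equation}
We equip the real vector space of Hermitian $N\times N$ matrices with the norm $\|A\|^2=\tr A^2$.

Let $s_1,\dots,s_N$ be linearly independent holomorphic sections of $L$, and let $Z$ be their common zero set. In a local trivialization we regard $s=(s_1,\dots,s_N)$ as a column vector. On $X\setminus Z$ put
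$$
P=\frac{s\,s^*}{|s|^2},\qquad\Theta=\frac{i}{2\pi}\,\dz\dzb\log|s|^2.
$$
Neither depends on the trivialization. The matrix $P$ is an orthogonal projection of rank one, so $\|P\|=1$ and $P$ is a map into a unit sphere. The form $\Theta$ is closed and semipositive.

\begin{Proposition}\label{energy}
On $X\setminus Z$,
\begin{equation}\label{density}
\|\nabla P\|^2\,dv=4\pi\,\Theta\wedge\frac{\omega^{n-1}}{(n-1)!}.
\end{equation}
The entries of $P$ belong to $H^1(X)$, and
$$
\int_X\|\nabla P\|^2\,dv\leqslant4\pi\mu(L)\,V.
$$
\end{Proposition}

\begin{proof}
Fix $x\notin Z$ and local holomorphic coordinates $z^a$. Multiplying $s$ by a nonvanishing holomorphic function, we may assume that at $x$
\begin{equation}\label{gauge}
|s|=1,\qquad\langle\dz_as,s\rangle=0\quad\text{for all }a.
\end{equation}
Then $\dz_aP=(\dz_as)s^*$ at $x$, and hence
$$
\tr\big(\dz_aP\,(\dz_bP)^*\big)=\langle\dz_as,\dz_bs\rangle=\dz_a\dzb_b\log|s|^2.
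$$
If $P_r$ are the coordinates of $P$ in an orthonormal basis of Hermitian matrices, this reads $\sum_ri\dz P_r\wedge\dzb P_r=2\pi\Theta$. Together with \eqref{gradient} it gives \eqref{density}.

The local functions $\log|s|^2$ are plurisubharmonic across $Z$. They define a closed positive current on $X$ in the class $c_1(L)$, whose restriction to $X\setminus Z$ is $\Theta$. Therefore
$$
\int_{X\setminus Z}\Theta\wedge\frac{\omega^{n-1}}{(n-1)!}\leqslant\frac{c_1(L)\cdot\alpha^{n-1}}{(n-1)!}=\mu(L)V.
$$
Finally, $Z$ is a proper analytic subset, so in each chart almost every line parallel to a given real coordinate axis misses it. As $P$ is bounded and has finite energy on $X\setminus Z$, it belongs to $H^1(X)$.
\end{proof}

\section{The action of $SL(N,\mathbb C)$ and the counting function}\label{sec:count}

The group $SL(N,\mathbb C)$ acts by $s\mapsto As$. This changes the map $P$ but not the energy bound of Proposition~\ref{energy}.

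\begin{Definition}
The sections $s_1,\dots,s_N$ are \emph{balanced} with respect to a probability measure $\nu$ on $X$ if $\int P\,d\nu=I/N$.
\end{Definition}

The next proposition is a form of the normalization used in \cite{BLY}. We include a proof, since we allow base points and measures without full support.

\begin{Proposition}\label{balance}
Let $\nu$ be a probability measure with bounded density with respect to a smooth volume form on $X$. Then $As$ is balanced with respect to $\nu$ for some $A\in SL(N,\mathbb C)$.
\end{Proposition}

\begin{proof}
Fix a smooth Hermitian metric $h$ on $L$. We claim that there is a constant $C$ such that
\begin{equation}\label{logbound}
\int\log|\sigma|_h^2\,d\nu\geqslant-C\quad\text{whenever }\sigma=\sum c_is_i,\ \ \sum|c_i|^2=1.
\end{equation}
Any sequence of such sections has a subsequence converging to a nonzero section, and this limit does not vanish identically in any chart. In each chart the corresponding plurisubharmonic functions $\log|\sigma|^2$ are thus locally bounded above and do not tend to $-\infty$. By \cite[Theorem 3.2.12]{Hor}, a further subsequence converges in $L^1_{\rm loc}$. This proves \eqref{logbound}.

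Consider the function
$$
\Psi(A)=\int\log|As|_h^2\,d\nu,\qquad A\in SL(N,\mathbb C).
$$
It is finite by \eqref{logbound}. It is continuous, because $|\Psi(BA)-\Psi(A)|$ is at most $2\log\max(\|B\|_{\rm op},\|B^{-1}\|_{\rm op})$. By the singular value decomposition, $|As|_h\geqslant\|A\|_{\rm op}|\sigma|_h$ for some $\sigma$ as in \eqref{logbound}. Hence $\Psi(A)\geqslant2\log\|A\|_{\rm op}-C$, and $\Psi$ attains its minimum.

Replacing $s$ by $As$, we may assume that the minimum is attained at the identity. Differentiating $\Psi(e^{tB})$ at $t=0$, we get $\int\tr(BP)\,d\nu=0$ for every traceless Hermitian matrix $B$. So $\int P\,d\nu$ is a scalar matrix, and its trace is one.
\end{proof}

In balanced position no single function carries much of the map $P$.

\begin{Lemma}\label{spread}
If $s$ is balanced with respect to $\nu$, then for every real $f\in L^2(\nu)$,
$$
\Big\|\int fP\,d\nu\Big\|^2\leqslant\frac1N\int f^2\,d\nu.
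$$
For $\nu$ as in Proposition~\ref{balance}, equality holds only if $f$ is constant $\nu$-almost everywhere.
\end{Lemma}

\begin{proof}
The kernel
$$
K(x,y)=\tr\big(P(x)P(y)\big)=\frac{|\langle s(x),s(y)\rangle|^2}{|s(x)|^2\,|s(y)|^2}
$$
is symmetric and nonnegative, and $\int K(x,y)\,d\nu(y)=\tr(P(x)/N)=1/N$. Consequently,
$$
\frac1N\int f^2\,d\nu-\Big\|\int fP\,d\nu\Big\|^2=\frac12\iint K(x,y)\big(f(x)-f(y)\big)^2\,d\nu(x)\,d\nu(y).
$$
For $y\notin Z$, the function $K(\cdot,y)$ vanishes only on a proper analytic subset. Both assertions follow.
\end{proof}

\begin{Lemma}\label{average}
Let $F$ be an $H^1$ map from $X$ to a Euclidean space, with $M=\int\|F\|^2dv>0$. Suppose that
$$
\int\|\nabla F\|^2dv\leqslant EM,\qquad\Big\|\int fF\,dv\Big\|^2\leqslant\varepsilon M\int f^2dv
$$
for all real $f\in L^2(X)$. Then for every $\lambda>0$,
\begin{equation}\label{riesz}
\lambda-E\leqslant\varepsilon\sum_{j\geqslant0}(\lambda-\lambda_j)_+.
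\end{equation}
In particular, $(1-\varepsilon k)\lambda_k\leqslant E$ for every $k\geqslant1$.
\end{Lemma}

\begin{proof}
Let $\phi_j$ be an orthonormal basis of real eigenfunctions, and put $w_j=M^{-1}\|\int\phi_jF\,dv\|^2$. By Parseval's identity and the hypotheses,
$$
\sum w_j=1,\qquad\sum\lambda_jw_j\leqslant E,\qquad0\leqslant w_j\leqslant\varepsilon.
$$
Hence
\begin{equation}\label{chain}
\lambda-E\leqslant\sum(\lambda-\lambda_j)w_j\leqslant\varepsilon\sum(\lambda-\lambda_j)_+.
\end{equation}
For $\lambda=\lambda_k$ the last sum is at most $k\lambda_k$.
\end{proof}

We can now prove the analogue of \eqref{ejiri}.

\begin{Theorem}\label{count}
Let $(X,\omega)$ be a compact connected K\"ahler manifold, and let $L$ be a holomorphic line bundle with $h^0(X,L)\geqslant N\geqslant2$. Then
\begin{equation}\label{count:N}
\mathcal N(\lambda)\geqslant N\Big(1-\frac{4\pi\mu(L)}{\lambda}\Big),\qquad\lambda>0.
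\end{equation}
Moreover,
\begin{equation}\label{count:sum}
\lambda_1+\dots+\lambda_{N-1}\leqslant4\pi N\mu(L),
\end{equation}
and
\begin{equation}\label{count:k}
\lambda_k\leqslant4\pi\,\frac{N}{N-k}\,\mu(L),\qquad1\leqslant k<N.
\end{equation}
\end{Theorem}

\begin{proof}
By Proposition~\ref{balance}, we may choose $N$ independent sections that are balanced with respect to $\nu=dv/V$. By Proposition~\ref{energy} and Lemma~\ref{spread}, the map $F=P$ satisfies the hypotheses of Lemma~\ref{average} with
$$
M=V,\qquad E=4\pi\mu(L),\qquad\varepsilon=1/N.
$$
The sum in \eqref{riesz} is at most $\lambda\mathcal N(\lambda)$, which gives \eqref{count:N}. For $\lambda=\lambda_{N-1}$ this sum equals $N\lambda_{N-1}-\sum_{j<N}\lambda_j$, which gives \eqref{count:sum}. Inequality \eqref{count:k} is the last assertion of Lemma~\ref{average}.
\end{proof}

\begin{Remark}
For $k=1$, inequality \eqref{count:k} is \eqref{BLY}. On a two-sphere of area $4\pi d$ with $L=\mathcal O(d)$, inequality \eqref{count:N} reads $\mathcal N(2)\geqslant(d+1)/2$. This is one half of \eqref{ejiri}, now for an arbitrary metric.
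\end{Remark}

\section{Proofs of the main results for line bundles}\label{sec:proofs}

The slope is additive under tensor products, while the number of sections of $L^j$ grows polynomially in $j$. This difference produces the exponent in Theorems~\ref{main} and~\ref{explicit}. We shall use \eqref{count:k} mostly with $N=2k$:
\begin{equation}\label{half}
h^0(X,L)\geqslant2k\quad\Longrightarrow\quad\lambda_k\leqslant8\pi\mu(L).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{explicit}]
(i) The monomials of degree $j$ in $p+1$ algebraically independent sections are linearly independent. Therefore
$$
h^0(X,L^j)\geqslant\binom{j+p}{p}=\prod_{i=1}^p\Big(1+\frac ji\Big)\geqslant\Big(1+\frac jp\Big)^p.
$$
Take $j=\lceil p((2k)^{1/p}-1)\rceil$. Then $h^0(X,L^j)\geqslant2k$ and $1\leqslant j\leqslant p(2k)^{1/p}$. It remains to apply \eqref{half} to $L^j$.

(ii) Let $K_X$ be the canonical bundle. By the Riemann--Roch theorem, $\chi(t)=\chi(X,K_X\otimes L^t)$ is a polynomial of degree $n$ with leading coefficient $V$. By the Kodaira vanishing theorem, $\chi(t)=h^0(X,K_X\otimes L^t)\geqslant0$ for all integers $t\geqslant1$. We use a standard finite difference argument. For every integer $j\geqslant1$,
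$$
\sum_{i=0}^n(-1)^{n-i}\binom ni\chi\big((i+1)j\big)=n!\,Vj^n.
$$
The positive coefficients on the left add up to $2^{n-1}$. Hence there is an integer $t$ with $1\leqslant t\leqslant(n+1)j$ and
$$
h^0(X,K_X\otimes L^t)\geqslant2^{1-n}\,n!\,Vj^n.
$$
For $j=\lceil2(k/(n!V))^{1/n}\rceil$ the right-hand side is at least $2k$.

Since $\alpha=c_1(L)$, we have $\mu(L)=n$. The Ricci form $\rho$ represents $-2\pi c_1(K_X)$, and the scalar curvature is $2n\,\rho\wedge\omega^{n-1}/\omega^n$. Thus $\mu(K_X)=-\bar S/(4\pi)$. By \eqref{half},
$$
\lambda_k\leqslant8\pi\big(nt+\mu(K_X)\big)\leqslant8\pi n(n+1)j-2\bar S.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for projective manifolds]
Inequality \eqref{main:growth} follows from Theorem~\ref{explicit}(i) with $L$ very ample and $p=n$.

To prove \eqref{main:asymp}, let $L$ be any ample line bundle and $\beta=c_1(L)$. Then $h^0(X,L^j)=\beta^nj^n/n!+O(j^{n-1})$. Let $j_k$ be the least positive integer with $h^0(X,L^{j_k})\geqslant(n+1)k$, so that
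$$
j_k\sim\big((n+1)k\,n!/\beta^n\big)^{1/n},\qquad k\to\infty.
$$
By \eqref{count:k} with $N=(n+1)k$,
$$
\Lambda_k(X,\alpha)\leqslant4\pi(n+1)\,j_k\,\frac{\beta\cdot\alpha^{n-1}}{\alpha^n}.
$$
It follows that
$$
\limsup_{k\to\infty}\Lambda_k(X,\alpha)\,(V/k)^{1/n}\leqslant4\pi(n+1)^{1+1/n}\,\frac{\beta\cdot\alpha^{n-1}}{(\beta^n)^{1/n}(\alpha^n)^{1-1/n}}.
$$
The last fraction is continuous in $\beta$, is unchanged when $\beta$ is rescaled, and equals one for $\beta=\alpha$.

Under the hypothesis of the theorem, $\alpha$ is a limit of rational combinations of first Chern classes of holomorphic line bundles. The K\"ahler cone is open, so by Kodaira's embedding theorem those close to $\alpha$ are positive multiples of ample classes. Passing to the limit gives \eqref{main:asymp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FS}]
For $L=\mathcal O(1)$ we have $N=n+1$ and $\mu(L)=n$, so the inequality is \eqref{count:sum}. The Fubini--Study metric in this class has first eigenvalue $4\pi(n+1)$, of multiplicity $n(n+2)$, and therefore gives equality.

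Conversely, suppose that equality holds. Then both inequalities in \eqref{chain} are equalities for $F=P$ and $\lambda=\lambda_n$. Thus $w_j=0$ if $\lambda_j>\lambda$, and $w_j=1/N$ if $\lambda_j<\lambda$. By the equality case of Lemma~\ref{spread}, $w_j<1/N$ for all $j\geqslant1$. Hence $\lambda_1=\dots=\lambda_n=4\pi N$, and
\begin{equation}\label{eigenmap}
\Delta P=4\pi N\,(P-I/N).
\end{equation}

Fix a point. Choose the trivialization as in \eqref{gauge}, and holomorphic coordinates in which $\omega=\frac i2\sum dz^a\wedge d\bar z^a$ at this point. Since the metric is K\"ahler, $\Delta=-4\sum\dz_a\dzb_a$ there. Compressing \eqref{eigenmap} to the $n$-dimensional subspace $s^\perp$, we obtain
$$
\sum_{a=1}^n(\dz_as)(\dz_as)^*=\pi\,I_{s^\perp}.
$$
So the $n$ vectors $\dz_as\in s^\perp$ are orthogonal and have squared length $\pi$. This means that $\Theta=\omega$ at the chosen point. As $s$ is a basis of $H^0(\CP^n,\mathcal O(1))$, the form $\Theta$ is the pullback of the Fubini--Study form by a projective transformation.
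\end{proof}

\section{Proof of Theorem~\ref{main} for complex tori}\label{sec:tori}

A generic complex torus of dimension $n\geqslant2$ has no nonconstant meromorphic functions, so Theorem~\ref{count} says nothing about it. We use instead polynomials on a large ball in the universal cover, and cut the resulting map into pieces that descend to the torus. Since tori of dimension one are projective, the following proposition completes the proof of Theorem~\ref{main}.

\begin{Proposition}
Let $X=\mathbb C^n/\Gamma$, $n\geqslant2$, and let $\alpha$ be a K\"ahler class. There is a constant $C_0=C_0(X,\alpha)$ such that for all $k\geqslant1$,
$$
\Lambda_k(X,\alpha)\leqslant4\pi(n+1)^{1+1/n}(k/V)^{1/n}+\frac{n+1}{n}\,C_0.
$$
\end{Proposition}

\begin{proof}
By averaging, $\alpha$ contains a translation invariant K\"ahler form. After a linear change of coordinates it is $\omega_0=\frac i2\sum dz^a\wedge d\bar z^a$, and then $\Gamma$ has covolume $V$.

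Choose smooth real functions $\chi_1,\dots,\chi_q$ on $X$ with $\sum\chi_l^2=1$, each supported in an evenly covered ball. Choose $C_0$ so that $2n\sum i\dz\chi_l\wedge\dzb\chi_l\leqslant C_0\,\omega_0$. By \eqref{gradient}, every K\"ahler form $\omega\in\alpha$ satisfies
\begin{equation}\label{cutoff}
\sum_l\int_X|\nabla\chi_l|^2dv\leqslant\frac{C_0}{n!}\int_X\omega_0\wedge\omega^{n-1}=C_0V.
\end{equation}

Now fix $\omega=\omega_0+i\dz\dzb\varphi$ in $\alpha$, and lift it to $\mathbb C^n$. We have
$$
\omega^{n-1}=\omega_0^{n-1}+i\dz\dzb\tau,\qquad\tau=\varphi\sum_{l=0}^{n-2}\omega^l\wedge\omega_0^{n-2-l},
$$
where the form $\tau$ is periodic and hence bounded. Fix also $t>0$ and $\delta>0$. Below, $o(1)$ refers to the limit $R\to\infty$ with $\omega$, $t$ and $\delta$ fixed.

\smallskip
\noindent\emph{Step 1: a balanced map on a large ball.}
Let $B_R\subset\mathbb C^n$ be the Euclidean ball of radius $R$ about the origin, and $b_R=\pi^nR^{2n}/n!$ its Euclidean volume. By periodicity,
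$$
v_R:=\int_{B_R}dv=(1+o(1))\,b_R.
$$
Put $J=\lceil t\pi R^2\rceil$. The space of holomorphic polynomials of degree at most $J$ has dimension
$$
N=\binom{J+n}{n}=(1+o(1))\,t^nb_R.
$$
Proposition~\ref{balance}, applied to $\mathcal O(J)$ on $\CP^n$, gives a basis $s$ of this space that is balanced with respect to $\nu=v_R^{-1}\,dv|_{B_R}$. The associated $P$ and $\Theta$ are smooth on $\mathbb C^n$, because the space contains the constants.

\smallskip
\noindent\emph{Step 2: its energy.}
The function $u=\log|s|^2$ is plurisubharmonic, and $u\leqslant J\log(1+|z|^2)+O(1)$ on $\mathbb C^n$. Its mean over $\dz B_r$ is thus a convex function of $\log r$ with slope at most $2J$. The density of $\Theta\wedge\omega_0^{n-1}/(n-1)!$ with respect to Lebesgue measure is $\frac1\pi\sum\dz_a\dzb_au$. By the divergence theorem,
\begin{equation}\label{lelong}
\int_{B_r}\Theta\wedge\frac{\omega_0^{n-1}}{(n-1)!}\leqslant J\,\frac{\pi^{n-1}r^{2n-2}}{(n-1)!},\qquad r>0.
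\end{equation}

Let $0\leqslant\eta\leqslant1$ be a smooth function equal to $1$ on $B_1$ and supported in $B_{1+\delta}$, and put $\eta_R(z)=\eta(z/R)$. Since $\Theta$ is a closed semipositive $(1,1)$-form, integration by parts gives
$$
\int_{B_R}\Theta\wedge\omega^{n-1}\leqslant\int\eta_R\,\Theta\wedge\omega^{n-1}
=\int\eta_R\,\Theta\wedge\omega_0^{n-1}+\int i\dz\dzb\eta_R\wedge\Theta\wedge\tau.
$$
The coefficients of a semipositive form are bounded by its trace. Hence the last integral is at most $C'R^{-2}\int_{B_{(1+\delta)R}}\Theta\wedge\omega_0^{n-1}$ in absolute value, with $C'$ independent of $R$. By \eqref{density} and \eqref{lelong},
\begin{equation}\label{ballenergy}
\int_{B_R}\|\nabla P\|^2dv\leqslant\big(4\pi nt\,(1+\delta)^{2n-2}+o(1)\big)\,b_R.
\end{equation}
The form $\tau$, which carries the dependence on $\omega$, affects only the term $o(1)$.

\smallskip
\noindent\emph{Step 3: descent to $X$.}
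Let $\{\psi_\iota\}$ be the collection of all lifts of the functions $\chi_l$ to single sheets whose supports lie in $B_R$. Each $\chi_l$ has $(1+o(1))\,b_R/V$ such lifts, and $\sum\psi_\iota^2\leqslant1$. The support of $\psi_\iota$ projects injectively to $X$, so $\psi_\iota P$ may be viewed as a smooth map on $X$. Let $F=(\psi_\iota P)_\iota$ be the direct sum of these maps. Then
$$
M=\int_X\|F\|^2dv=(1+o(1))\,b_R.
$$
As $\|P\|=1$, we have $\|\nabla(\psi_\iota P)\|^2=\psi_\iota^2\|\nabla P\|^2+|\nabla\psi_\iota|^2$. By \eqref{cutoff} and \eqref{ballenergy},
$$
\int_X\|\nabla F\|^2dv\leqslant\big(4\pi nt\,(1+\delta)^{2n-2}+C_0+o(1)\big)M.
$$
Finally, let $f\in L^2(X)$ be real, and lift it to $\mathbb C^n$. Applying Lemma~\ref{spread} to each function $f\psi_\iota$, we get, uniformly in $f$,
$$
\Big\|\int_XfF\,dv\Big\|^2\leqslant\frac{v_R}{N}\sum_\iota\int f^2\psi_\iota^2\,dv\leqslant\frac{1+o(1)}{t^nV}\,M\int_Xf^2dv.
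$$

We apply Lemma~\ref{average} to $F$, and let first $R\to\infty$ and then $\delta\to0$. This gives
$$
\Big(1-\frac{k}{t^nV}\Big)\lambda_k(\omega)\leqslant4\pi nt+C_0
$$
for every $t>0$. The choice $t^nV=(n+1)k$ proves the proposition.
\end{proof}

\end{document}
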